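\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\newtheorem{definition}[theo]{Definition}
\newtheorem{clm}[theo]{Claim}
\newcommand{\pf}{\noindent{\bf Proof:}\, }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1:}\, }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{Early Stopping and Optimal Work\\ with a Linear Number of Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ synchronous processors, any number of which may crash.
A consensus protocol is early stopping if it ends within $O(f+1)$ rounds,
where $f$ is the number of crashes that actually occur. The best known
deterministic protocols of this kind send $O(n+fn^{\epsilon})$ messages
(Galil, Mayer and Yung, 1995) or $O(n\log^5 n)$ messages (Chlebus and
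Kowalski, 2006). We give one that sends $O(n)$ messages, which is optimal.

We also show that the processors can perform $q$ tasks with $O(q+n)$ work,
in $O(q+n)$ rounds, using $O(n)$ messages. This settles a problem of Dwork,
Halpern and Waarts, whose protocols send $O(n^{3/2})$ messages in linear time
or $O(n\log n)$ messages in exponential time.

The proofs start from the expander method of Alon, Mossel and Pemantle for
corruption detection, and replace its central agency by a tree of committees.
\end{abstract}

\section{Introduction}

We study two basic problems for processors that exchange point-to-point
messages and may crash. In \emph{consensus} they have to agree on one of
their inputs. In \emph{task execution}, also known as Do-All, they have to
make sure that a given list of tasks gets done. In both cases we ask whether
optimal time and an optimal number of messages can be achieved together.

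Consensus requires $\Omega(n)$ messages, and Dolev, Reischuk and
Strong~\cite{DRS} showed that $\Theta(f+1)$ rounds are necessary and
sufficient when $f$ processors crash. Galil, Mayer and Yung~\cite{GMY}
attained $O(n)$ messages, but in $O(n^{1+\epsilon})$ rounds. For $O(f+1)$
rounds they needed $O(n+fn^{\epsilon})$ messages, and Chlebus and
Kowalski~\cite{CK} later obtained $O(n\log^5 n)$. For task execution, Dwork,
Halpern and Waarts~\cite{DHW} gave work-optimal protocols that trade time
against messages. We show that neither problem requires a trade-off.

\subsection{Formal Definitions and Main Results}

\begin{definition}[Network, Crash]
There are $n$ processors, named by $[n]=\{1,\ldots,n\}$. They know $n$, start
together and operate in rounds. In a round each may send messages to any of
the others, and these arrive in the same round. A processor that
\emph{crashes} delivers an arbitrary subset of its messages of that round
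and does nothing afterwards. It is \emph{alive} until it crashes, and
\emph{nonfaulty} if it never does. The number of crashes is denoted by $f$.
\end{definition}

An adversary chooses the crashes, subject only to $f<n$. We count all
messages, including those of processors that crash.

\begin{definition}[Consensus]
Each processor has an input from an arbitrary set. Every nonfaulty processor
must decide on a value and halt. Every decision must be one of the inputs,
and no two processors, faulty or not, may decide differently.
\end{definition}

Our main result is the following.

\begin{theo}\label{t:main}
There is a deterministic consensus protocol that sends $O(n)$ messages in
every execution, and in which all nonfaulty processors decide and halt
within $O(f+1)$ rounds.
\end{theo}

A few comments are in order.
\begin{enumerate}
\item The same bounds hold for agreement on the value of a designated
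sender. The sender transmits its value, and the processors run consensus on
what they received.
\item Some slack in the time bound is unavoidable. Deciding in exactly $f+1$
rounds requires $\Omega(n^2f)$ messages~\cite{DL}.
\item As in the bounds quoted above, the cost is the number of messages and
not their length. Our messages have polynomial length, and the constants are
very large.
\item The protocol uses tables of polynomial size that depend only on $n$.
We prove their existence by the probabilistic method.
\end{enumerate}

\subsection{Results for task execution}

In the problem of~\cite{DHW} there are $q$ tasks, known to all processors.
Each takes one round, and they may be done in any order and more than once.
All of them must be done provided some processor is nonfaulty. The
\emph{work} is the number of task executions, counting repetitions.

The protocols of~\cite{DHW} achieve work $O(q+n)$ with $O(n^{3/2})$ messages
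in time $O(q+n)$, or with $O(n\log n)$ messages in exponential time. That
paper leaves open whether time and messages can be improved together, and
whether optimal work forces a superlinear number of messages. The next
theorem answers both questions.

\begin{theo}\label{t:work}
There is a deterministic protocol that performs $q$ tasks, for any $f<n$,
with work $O(q+n)$, in $O(q+n)$ rounds and with $O(n)$ messages.
\end{theo}

For $q\geq n$ all three bounds are tight. A lone survivor needs $q$ rounds.
A processor that hears nothing must perform every task, so in a work-optimal
execution without crashes all but $O(1)$ processors receive a message.

\subsection{Relation to Corruption Detection}

Alon, Mossel and Pemantle~\cite{AMP} showed that a linear number of tests,
placed on the edges of an expander, identify most of the truthful and corrupt
agents in a network. Their argument has two parts. Agreement along edges
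forces a giant component of agents of one type, and the expansion of small
sets bounds the exceptions by a small multiple of the set that causes them.

We use both parts. The giant component makes a majority of a group vote for
the same value. The bound on the exceptions makes any activity with too
little support die out geometrically. In~\cite{AMP} a central agency reads
all the reports. Here no processor can be relied on to play this role, and
most of our effort goes into replacing it at a cost of $O(n)$ messages.

\subsection{Related Work}

The closest results are those of~\cite{GMY,CK,DHW} stated above. Other
deterministic protocols run in time $O(t)$, where $t$ is a known bound on
$f$. Chlebus, Kowalski and Strojnowski~\cite{CKS} solved binary consensus in
this time with $O(n\log^4n)$ bits. Chlebus, Kowalski and Olkowski~\cite{CKO}
obtained $O(n+t\log t)$ bits for $t<n/5$, which is linear when
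$t=O(n/\log n)$. Gilbert and Kowalski~\cite{GK} achieved $O(n)$ messages with
randomization, against an oblivious adversary and for $t<n/2$. Much of the
later work on Do-All, starting with~\cite{DMY}, also charges for idle rounds;
see~\cite{GS}. Theorem~\ref{t:work} does not concern that measure.

Several of our ingredients are known. Expanders were first used for
almost-everywhere agreement in~\cite{DPPU}, and flooding on them is used
in~\cite{CKO}. Continuing only upon hearing from enough neighbors is the
local probing of~\cite{CKS}. Giving each worker its own random order of the
tasks goes back to Anderson and Woll~\cite{AW}, and alternating work with
checkpoints to~\cite{DHW,DMY}. Simulating processors by teams and amplifying
a signal by a threshold rule are ideas of Bracha~\cite{Br1,Br2}. The protocol
of Subsection~\ref{s:few} is a two-level diffusion tree in the manner
of~\cite{GMY}.

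\subsection{Techniques}

The main tool is a tree in which a committee delegates its job to eight
committees of a quarter of its size, tried one after another. It has three
useful features.
\begin{itemize}
\item Sizes decrease geometrically, so a successful branch has linear cost.
\item The eight children together are larger than their parent, so a failed
branch can be charged to the committees in which many hosts crashed.
\item Successive children have increasing activation thresholds, so at most
one of them is left half started.
\end{itemize}
The tree works when few processors crash. In Section~\ref{s:proofs} we
construct it and extend it to any number of crashes by a recursion, proving
Theorem~\ref{t:work}.

For early stopping one would like to try the guesses $f\le 4^k$ in turn. This
cannot cost even one message per processor per guess. In
Section~\ref{s:early} the $k$-th guess is handled by $4^k$ processors, and the
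others stay almost silent until one value has a large majority. The tree then
delivers that value to everyone.

\section{Proofs}\label{s:proofs}

This section develops the tools and proves Theorem~\ref{t:work}. The proof
of Theorem~\ref{t:main} is completed in the next section.

\subsection{Expanders}

Our graphs may have loops and parallel edges. Neighbors, and messages
received from neighbors, are counted with multiplicity. Let $d_X(y)$ be the
number of neighbors of $y$ in $X$.

\begin{lemma}\label{l:exp}
For all $\gamma,\kappa\in(0,1)$ there is a $d$ such that for every
$m=1,4,16,\ldots$ there is a $d$-regular graph $G_m$ on $[m]$ with the
following property. For every $X\subseteq[m]$, at most $\kappa|X|$ vertices
$y$ are \emph{exceptional for $X$}, meaning that
$$
\left|\frac{d_X(y)}{d}-\frac{|X|}{m}\right|\geq\gamma .
$$
In particular, if $|X|\geq\gamma m$ then all but $\kappa m$ vertices have a
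neighbor in $X$.
\end{lemma}

\pf For every square $m$ the Margulis graph on $m$ vertices is $8$-regular,
and its nontrivial eigenvalues have absolute value at most $5\sqrt2$;
see~\cite[Section 8]{HLW}. In a suitable fixed power of it, of degree $d$,
they have absolute value at most $\gamma\sqrt{\kappa}\,d$. Then
$\sum_y(d_X(y)/d-|X|/m)^2\leq\gamma^2\kappa|X|$. \qed

From now on $\gamma=2^{-500}$ and $\kappa=\gamma/4$, and $G_m$ denotes the
corresponding graphs. The next lemma is the giant component argument
of~\cite{AMP}.

\begin{lemma}\label{l:giant}
Any set of at least $0.7m$ vertices of $G_m$ induces a subgraph with a
component of size greater than $m/2$.
\end{lemma}

\pf Otherwise take components, largest first, until their union has size at
least $0.2m$. This union has size at most $m/2$, so at least $0.2m$ other
vertices have no neighbor in it. This contradicts Lemma~\ref{l:exp}. \qed

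To \emph{flood} some items in a graph on $s$ processors, each processor
forwards each item to its neighbors once, in the round after learning it.
An item learned in round $r$ has passed through $r+1$ distinct processors.
Hence after $s$ rounds any two adjacent alive processors know the same items.

Throughout, $N$ is a power of $16$ that exceeds a large absolute constant.
Any $k$ processors can play the roles of $N=O(k)$ virtual ones, where $N$ is
the least such number with $N\ge k$. Each plays between $N/(2k)$ and $2N/k$
roles. Let $L$ be the least integer with $\kappa^LN<1$, and note that
$16^{2L}=O(N^{1/10})$.

\subsection{A tree of committees}

A \emph{committee} of depth $j$ has $m=N/4^j$ \emph{seats}, numbered by $[m]$.
Each seat has its own memory and is operated by one of the $N$ processors,
its \emph{host}. The root has depth $0$, and its seat $x$ is hosted by $x$.
The root has at most six \emph{stages}, and every other committee has at most
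three. Each stage has eight child committees of the next depth. The trees we
use are specified in the next subsection, and have at most $N$ committees.

In a \emph{run} of the tree some processors \emph{participate}, and their root
seats are \emph{active}. Other seats are silent unless activated as below.
The active seats of a committee enter its first stage. A seat enters a later
stage if it was \emph{answered} in the preceding one. An active seat
\emph{completes} if it was answered in all the stages, if there are any.

A stage of a committee with $m$ seats consists of the following steps for
$i=1,\ldots,8$. Adjacency refers to $G_m$, with the seats of a child numbered
by $[m/4]\subseteq[m]$.
\begin{enumerate}
\item The \emph{callers} of child $i$ are the alive seats that entered the
stage and are not yet answered. Each sends a \emph{call} to its neighbors in
child $i$. A seat of the child becomes active if it receives more than
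$\theta_id$ calls, where $\theta_i=0.9+i/100$.
\item The child goes through its own stages.
\item Each seat of the child that completed sends an \emph{answer} to its
neighbors in the parent.
\end{enumerate}
In a closing round, each answered seat sends an answer to its neighbors in
its own committee. A seat that entered the stage is answered as soon as it
receives an answer. Calls and answers contain everything the sending seat
knows.

The timetable is fixed in advance, whether or not any seat is active. Before
a stage, each seat entering it may send $O(1)$ other messages and execute
$O(1)$ tasks. A participant may \emph{withdraw} its root seat between stages.

We impose one more rule. As soon as more than $112/\gamma$ seats of a
processor have become active, it \emph{retires}: all its seats stop for the
rest of the run, as if it had crashed. It still receives, and replies to,
messages that are sent as part of a task.

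Given a set $F$ of processors, call a non-root committee \emph{bad} if more
than $1/100$ of its seats are hosted in $F$.

\begin{lemma}\label{l:hosts}
The hosts can be chosen so that for every $F$ with $|F|\leq2\gamma N$ the bad
committees have at most $N$ seats in total.
\end{lemma}

\pf Choose the hosts of non-root seats uniformly and independently. Fix $F$
and a family of committees with $s>N$ seats in total. The probability that
all of them are bad is at most $2^s(2\gamma)^{s/100}<8^{-N}$. There are at
most $4^N$ choices of $F$ and the family. \qed

\begin{prop}\label{p:run}
With these hosts, a run has the following properties.
\begin{itemize}
\item[(a)] In every execution, the numbers of messages and of task executions
are at most a constant times the number of participants. Messages sent
inside tasks are not included.
\item[(b)] Let $F$ be a set of at most $\gamma N$ processors that contains all
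those that crash by the end of the run. If at least $0.99N$ processors
outside $F$ participate and nobody withdraws, then some processor outside $F$
completes at the root.
\end{itemize}
\end{prop}

\pf Call child $i$ of a committee with $m$ seats \emph{lit} if it has more
than $(\theta_i-\gamma)m$ callers. Call it \emph{strongly called} if at least
$(\theta_i+\gamma)m$ callers deliver all their calls. A strongly called
committee is lit.

\begin{clm}\label{c:unlit}
The children of an unlit committee are unlit. At least half of all active
seats belong to the root or to lit committees.
\end{clm}

\pf An active seat of an unlit committee is exceptional for the set of its
callers. Such a committee therefore has at most $\kappa$ times as many active
seats as its parent. This is at most a $4\kappa$ fraction of its seats, so its
children are unlit. Let $U$ count the active seats of unlit committees and
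$A$ the other active seats. A committee has at most $48$ children, so
$U\leq48\kappa(A+U)$, and $U\leq A$. \qed

If at most $0.9N$ processors participate then no committee is lit, and (a)
follows from the claim. Otherwise (a) follows from the retirement rule, which
lets only $O(N)$ seats act.

For (b), we first analyze a run without the retirement rule. Let $F'$ be a
set of at most $2\gamma N$ processors containing all those that crash. Define
bad committees with respect to $F'$, and call a seat \emph{sound} if its host
is outside $F'$. A non-root committee \emph{succeeds} if at least half of its
seats are sound and complete, and \emph{fails} otherwise.

\begin{clm}\label{c:stage}
The following hold in every stage of a committee with $m$ seats.
\begin{itemize}
\item[(i)] Every lit child, except possibly the last lit one, is strongly
called and fails.
\item[(ii)] If at least $0.985m$ sound seats enter, then either all but
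$\kappa m$ of them are answered, or all eight children are strongly called
and fail.
\end{itemize}
\end{clm}

\pf If a child succeeds, then at least $m/8$ seats deliver answers. By
Lemma~\ref{l:exp}, at most $\kappa m$ alive seats that entered the stage
remain unanswered.

Suppose child $i'$ is lit and $i<i'$. The callers of child $i'$ number more
than $(\theta_{i'}-\gamma)m\geq(\theta_i+\gamma)m$. They delivered their calls
to child $i$ and received no answer from it. This proves (i).

For (ii), if at least $\gamma m$ sound seats are answered before the closing
round, then that round gives the first alternative. If not, no child
succeeded, and each had at least $(0.985-\gamma)m\geq(\theta_8+\gamma)m$ sound
callers. \qed

For a non-root committee $u$, let $\Lambda(u)$ and $w(u)$ be the total sizes
of the lit and of the bad committees in the subtree of $u$. Let $w^-(u)$ be
defined like $w(u)$, but without $u$ itself.

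\begin{clm}\label{c:charge}
If $u$ has $m$ seats, then
\begin{equation}\label{e:1}
\Lambda(u)\leq 4m+7w^-(u).
\end{equation}
If $u$ is strongly called and fails, then
\begin{equation}\label{e:2}
\Lambda(u)\leq 7w(u)-3m .
\end{equation}
\end{clm}

\pf We use induction from the leaves. In each stage apply (\ref{e:1}) to the
last lit child and (\ref{e:2}) to the other lit children. Unlit children
contribute nothing. So the children $u_1,\ldots,u_8$ of a stage contribute at
most $m+7\sum_iw(u_i)$ to $\Lambda(u)$. There are at most three stages, and
(\ref{e:1}) follows.

If $u$ is bad, then (\ref{e:2}) is the same as (\ref{e:1}). Suppose $u$ is not
bad. Being strongly called, it has at least $(0.99-4\kappa)m$ sound active
seats. It would succeed if the first alternative of Claim~\ref{c:stage}(ii)
held in every stage. Thus in some stage all eight children are strongly
called and fail, and they contribute at most $7\sum_iw(u_i)-6m$. Therefore
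$\Lambda(u)\leq m+2m-6m+7w(u)$. \qed

Apply (\ref{e:1}) to the at most $48$ children of the root. By
Lemma~\ref{l:hosts} the lit committees have at most $55N$ seats, so by
Claim~\ref{c:unlit} at most $112N$ seats become active.

Next, a strongly called child $u$ of the root that fails has
$\Lambda(u)\ge N/4$, and so $w(u)\geq N/7$ by (\ref{e:2}). Lemma~\ref{l:hosts}
excludes eight such children. Thus a stage of the root entered by at least
$0.985N$ sound seats loses at most $\kappa N$ of them.

Now restore the retirement rule. Suppose there is a first round at whose end
more than $\gamma N$ processors have retired. Up to that moment the same seats
are activated as in a run without the rule in which the earlier retirees
crash, and nobody crashes later. That run has at most $112N$ active seats, so
fewer than $\gamma N$ processors host more than $112/\gamma$ of them. This is
a contradiction.

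We may therefore take $F'$ to be $F$ together with all the retirees. At least
$(0.99-\gamma-6\kappa)N$ sound root seats complete, which proves (b). \qed

\subsection{Gossip, work and selection}

We now specify the stages. The three lemmas of this subsection hold in every
execution, however many processors crash.

Below a \emph{gossip stage} there are $L$ levels of committees. Those on the
last level have no stage, and the others have one.

\begin{lemma}\label{l:gossip}
A seat answered in a gossip stage of a committee with $m$ seats knows
everything that some set of more than $0.9m$ seats knew on entering the stage.
\end{lemma}

\pf The answer originates at an active seat $y$ that is $L$ levels below. Put
$Y_L=\{y\}$, and let $Y_{j-1}$ be the set of seats from which seats of $Y_j$
received calls. If $Y_{j-1}$ is at most a $0.9$ fraction of its committee,
then all seats of $Y_j$ are exceptional for it, and
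$|Y_j|\leq\kappa|Y_{j-1}|$. So $|Y_0|\leq0.9m$ would give
$|Y_L|\leq\kappa^LN<1$. \qed

A \emph{work stage} of the root concerns a list of $N$ tasks. A finished
execution of a task yields a \emph{result}, and different executions may
yield different results. A task is \emph{open} for a seat that knows no result
for it. The children of a work stage are \emph{work committees}.

Fix linear orders $\pi_1,\ldots,\pi_N$ of the tasks and put $D=24/\kappa^3$.
In a work committee of depth $j\leq L$, each active seat $y$ executes its
first $D$ open tasks in the order $\pi_y$, or all of them if there are fewer.
The committee then has a gossip stage, followed by a work stage for the same
list. Work committees of depth $L+1$ have no stages.

\begin{lemma}\label{l:work}
For a suitable choice of the orders, a seat answered in a work stage has no
open task.
\end{lemma}

\pf Put $r_j=\kappa^{j-1}N$. We want the following for each $1\le j\leq L$,
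with $m=N/4^j$:
\begin{itemize}
\item[$(*)$] If $Z\subseteq W\subseteq[N]$, $|W|\leq2r_{j-1}$ and
$|Z|>r_{j+1}$, then for at most $m/2$ indices $y\in[m]$ the first $D$ elements
of $W$ in $\pi_y$ all lie outside $Z$.
\end{itemize}
Choose the orders at random. For one $y$ the event has probability at most
$e^{-D\kappa^2/2}$. With $z=\min(N,2r_{j-1})\geq1$, the number of pairs $(Z,W)$
is at most
$$
(2eN/z)^z\leq\exp\big(\sqrt{2ezN}\big)\leq\exp(4m/\kappa),
$$
where we used $\ln x\le\sqrt x$ and $\sqrt\kappa\leq1/4$. So $(*)$ fails with
probability at most $2^m\exp(4m/\kappa-D\kappa^2m/4)\leq e^{-m}$. These
probabilities sum to less than $1$.

We claim that at activation the seats of a work committee of depth $j$ have
at most $r_j$ open tasks each, and that the union $W$ of these sets has size
at most $2r_{j-1}$. This is clear for $j=1$. Assume it for some $j\le L$, and
let $Z$ be the set of open tasks of a seat answered in the gossip stage.

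By Lemma~\ref{l:gossip}, there are more than $m/2$ seats $y$ for which all of
$Z$ was open and which executed no task of $Z$. For such a $y$, a task of $Z$
among the first $D$ of $W$ would also be among its first $D$ open tasks.
Hence there is none, and $(*)$ gives $|Z|\leq r_{j+1}$. Moreover, $Z$ is
contained in the set of tasks that were open for more than $m/2$ active seats,
which has size at most $2r_j$. Seats of depth $j+1$ inherit the knowledge of
their callers, so the claim holds for $j+1$.

Every answer in a work stage originates at a work committee of depth $L+1$,
and $r_{L+1}<1$. \qed

A tree with only gossip and work stages has $O(16^{2L})$ committees. If a task
takes at most $\sigma$ rounds, a run takes $O(\sigma N^{1/10})$ rounds.

The last procedure, \emph{selection}, starts when every remaining root seat
knows some \emph{candidate}. It chooses one of the candidates. The root acts
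as a selection committee of depth $0$. A selection committee of depth $j$ is
split into $k=4^j$ \emph{groups} of $s=N/16^j$ seats. Each seat votes at most
once, and a candidate is the \emph{winner} of a group if more than $s/2$ of
its seats vote for it. A group has at most one winner.

If $s=1$, each active seat votes for a candidate it knows, and there is one
gossip stage. If $s>1$, the committee proceeds as follows.
\begin{enumerate}
\item It has a stage whose children are selection committees. Group
$z\in[4k]$ of child $i$ is given the \emph{name} $(i,z)$.
\item It has a gossip stage.
\item Group $x\in[k]$ considers the at most $8d$ names $(i,z)$ with $z$
adjacent to $x$ in $G_{4k}$. Its seats that were answered in step 2 flood, in
$G_s$, the winners they know for these names, each labeled by its name. Each
then votes for the known winner with the least such name, or abstains if it
knows none.
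\item It has another gossip stage.
\end{enumerate}

\begin{lemma}\label{l:select}
A seat answered in the last of these stages knows the winners of at least
half of the groups of its committee. In particular, all such root seats know
the unique winner of the root.
\end{lemma}

\pf For $s=1$ this follows from Lemma~\ref{l:gossip}. Let $s>1$ and $m=ks$,
and assume the lemma for the children. Say that a seat \emph{covers} $z$ if it
knows the winner of $(i,z)$ for some $i$. Each seat entering step 2 covers all
but at most $2k$ values of $z$.

Call $z$ \emph{common} if at most $0.9m$ of these seats fail to cover it.
Fewer than $3k$ values are not common, so at least $k$ are common. By
Lemma~\ref{l:gossip}, every seat answered in step 2 covers every common $z$.
By Lemma~\ref{l:exp}, all but $4\kappa k$ groups are adjacent to a common $z$,
and in these groups no seat reaching the vote abstains.

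A seat answered in step 4 has heard from a set $S$ of more than $0.9m$ seats
that survived the flooding. At least $2k/3$ groups contain at least $0.7s$
seats of $S$. Within a group, adjacent seats of $S$ vote alike. By
Lemma~\ref{l:giant}, the votes of $S$ therefore exhibit a winner in at least
$(2/3-4\kappa)k\geq k/2$ groups. \qed

There are $8^j$ selection committees of depth $j\leq\log_{16}N$. Their floods
take $\sum_j8^jN/16^j\leq2N$ rounds in total. Including the gossip stages,
there are $O(N^{3/4}8^L)=o(N)$ committees. Thus selection takes $O(N)$ rounds.

\subsection{Checkpoints and tasks}

A \emph{checkpoint} is run by $k$ processors that know their common list and
have one input each. At the end of a fixed round, all those still alive output
the same vector. Its entry for $x$ is the input of $x$ or a blank. The entry
is not blank if $x$ is alive at the end, and is blank if $x$ took no part.

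\begin{prop}\label{p:check}
There is a constant $C$ such that a checkpoint on any $k$ processors takes
$Ck$ rounds and at most $Ck$ messages, for any number of crashes.
\end{prop}

We need two lemmas. The first handles executions with many survivors.

\begin{lemma}\label{l:dense}
For every $g\geq1$ there is a $C_0$ and a protocol for any $n$ processors, with
at most $C_0n$ rounds and messages, in which processors may \emph{adopt} and
\emph{confirm} a vector, such that the following hold.
\begin{itemize}
\item At most one vector is adopted or confirmed, and it is a valid output of
a checkpoint.
\item If some processor confirms it, then all the survivors have adopted it.
\item If more than $n/g$ processors survive, then all of them confirm it.
\end{itemize}
\end{lemma}

\pf First consider $N$ virtual processors, all participating in one run. The
root begins with a work stage in which task $x$ asks $x$ for its input. The
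result is the reply, or a blank if there is none. By Lemma~\ref{l:work} an
answered seat can form a valid vector, and these vectors are the candidates
for a selection. Two more work stages follow, with the tasks ``tell $x$ to
adopt the winner'' and ``tell $x$ to confirm it''.

This makes six stages. The first two properties follow from
Lemmas~\ref{l:work} and~\ref{l:select}. By Proposition~\ref{p:run} the run
costs $O(N)$ messages, and if at most $\gamma N$ virtual processors crash then
all the others confirm.

Now assign the $N$ roles evenly to the $n$ real processors. Take the graph on
$[N]$ given by Lemma~\ref{l:exp} with $1/(2g)$ in place of $\gamma$. The
\emph{team} of $x$ consists of the processors assigned to $x$ or to a neighbor
of $x$. Its size is bounded in terms of $g$. Each team floods the inputs of
its members in the complete graph on the team, and the outcome is the input
of $x$.

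To simulate a round, every member sends each message of $x$ to the whole team
of its addressee, and each team then floods what it received. All alive
members of a team keep the same state, and $x$ crashes only when its last
member does. Rounds and messages grow by a factor that depends only on $g$.
A real processor adopts and confirms when its first role does, and reads the
real inputs off the virtual ones.

If more than $n/g$ processors survive, they are assigned at least $N/(2g)$
roles. Then all but $\kappa N$ teams have a survivor. \qed

\begin{lemma}\label{l:tasks}
There is an absolute constant $a$ with the following property. Suppose $C\ge1$,
and checkpoints on $k'$ processors take $Ck'$ rounds and messages for all
$k'\leq k$. Then $k$ listed processors can process $k$ tasks, of at most
$\sigma$ rounds each, so that all survivors hold the same result for every
task. This takes at most $ak$ executions, $aCk$ messages outside the tasks,
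and $a(C+\sigma)k$ rounds.
\end{lemma}

\pf The processors keep a common list of $k'$ members and a common set of $r$
tasks without a result. They repeat the following while $r>0$.

If $r\geq k'$, the members execute distinct tasks and run a checkpoint on the
results. If $r<k'$, they play $N=O(k')$ virtual processors in a run with one
work stage, padded with empty tasks, and run a checkpoint on the results known
to their root seats. In both cases they record the results and delete the
members with blank entries.

In the first case, each member yields a result or is deleted. In the second,
let $F$ be the set of roles of the deleted members. If $|F|\le\gamma N$, then
Proposition~\ref{p:run}(b) and Lemma~\ref{l:work} show that no task remains.
Otherwise more than $\gamma k'/2$ members are deleted.

So every iteration but the last decreases $r+k'$ by at least $\gamma k'/2$,
and the sum of $k'$ over the iterations is $O(k)$. An iteration takes $O(k')$
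executions, $O(Ck')$ messages and $O((C+\sigma)k')$ rounds. \qed

\pfof{Proposition \ref{p:check}} We prove the statement for $n$ processors,
assuming it for fewer. The absolute constants $h\le g$ and $C$ are chosen at
the end.

Run Lemma~\ref{l:dense}. Processors that confirm the vector will output it,
and take no further part. At most $n/g$ processors continue. Each appends to
its input the vector it adopted, if any. It suffices to carry out a checkpoint
among these processors. If its output mentions an adopted vector, they output
that vector, and otherwise they output the original inputs. This is correct
by the first two properties in Lemma~\ref{l:dense}. If $n<g$ nobody continues,
so assume $n\geq g$. From now on the processors that do not continue are
regarded as crashed.

Split the processors into $h$ segments of size at most $2n/h$. For each
segment we run a \emph{sweep}, and the $h$ sweeps run in parallel. To describe
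one of them, rename the processors so that its segment comes first.

A \emph{crew} consists of a list of members, their inputs, and a
\emph{frontier} $e\le n$. A processor $p$ of the segment that has not joined a
crew by time $\tau p$ founds the crew $\{p\}$, with $e=p$. Here $\tau$ is fixed
below. A crew with $k$ listed members and $e<n$ makes the following
\emph{move}.
\begin{enumerate}
\item By Lemma~\ref{l:tasks} it asks the processors $e+1,\ldots,\min(n,e+gk)$
for their inputs, $g$ of them per task, and agrees on the replies. The
\emph{recruits} are the first $k$ that replied, and the new frontier is the
last of these. If fewer than $k$ replied, all of them are recruits, and the
new frontier is $\min(n,e+gk)$.
\item By Lemma~\ref{l:tasks} it sends to each recruit the new crew, made of
all old members and recruits, and the starting time of step 3.
\item The new list runs a checkpoint. If some old member has a non-blank
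entry, the survivors \emph{join} the new crew. Otherwise nobody joins.
\end{enumerate}
All lists have at most $n/g<n$ members, so the induction hypothesis applies.
There is an absolute integer $b$ such that, after padding each step, a move
takes exactly $bCk$ rounds and at most $b(C+g)k$ messages. Put $\tau=2bC$.

Suppose somebody joins. Then an old member survived step 2, so every alive
recruit was informed. Hence all alive old members and recruits join. If nobody
joins, then all old members have crashed, and we say that the sequence of
crews descending from the founder has \emph{ended}.

\begin{clm}\label{c:sweep}
When $p'$ founds a crew, every earlier sequence has ended with a frontier
smaller than $p'$, and all processors $p<p'$ have crashed.
\end{clm}

\pf Consider a sequence founded by $p<p'$, and its moves that start with a
frontier smaller than $p'$. Each of them but the last advances the frontier by
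at least its $k$, and the last has $k\leq p'-p$. So they are all over by time
$\tau p+2bC(p'-p)=\tau p'$. Had the frontier reached $p'$, this processor would
have replied and joined. Thus the sequence has ended, and all its members have
crashed. Every $p<p'$ has either crashed or belonged to such a sequence by
time $\tau p$. \qed

It follows that a crew contains every alive processor up to its frontier. So
if a crew with frontier $n$ is formed, all the alive processors hold the same
valid vector. This does happen in the sweep of any segment that contains a
survivor, since the sequence containing that survivor cannot end. The
processors use the first sweep, in the order of the segments, that produced a
vector.

It remains to count. Consider a sequence founded by $p$, whose last crew has
$k^*$ members and frontier $e^*$. Its last move has $k\le k^*$. Every other
move either adds $k$ members or advances the frontier by $gk$. So the sum of
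$k$ over its moves is at most $2k^*+(e^*-p)/g$. By Claim~\ref{c:sweep} the
intervals $[p,e^*]$ of different sequences are disjoint. Hence the sum of $k$
over a whole sweep is at most $3n/g$.

Take $h=16b$ and $g=12bh$. The sweeps take at most
$4bCn/h+3bCn/g\leq Cn/2$ rounds, and send at most
$h\cdot b(C+g)\cdot3n/g=Cn/4+3bhn$ messages. The induction closes with
$C=2\lceil C_0\rceil+12bh$. \qed

\pfof{Theorem \ref{t:work}} Split the tasks into $n$ bundles of size at most
$\sigma=\lceil q/n\rceil$. Apply Lemma~\ref{l:tasks} to the bundles, with the
checkpoints of Proposition~\ref{p:check}. \qed

\section{Early Stopping}\label{s:early}

Passing to virtual processors multiplies $n$ and $f$ by at most a constant, so
we assume that there are $N=4^\ell$ processors, with $N$ as before. Put
$M=N^{1/4}$. Each processor keeps an \emph{estimate}, which is initially its
input. The protocol has three parts, and processors that have not halted pass
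from one to the next at fixed times.

\subsection{Few crashes}\label{s:few}

The first part is designed for $f<M$. In it a processor may enter a state
called \emph{ready}.

\begin{lemma}\label{l:few}
There is a protocol with $O(M)$ rounds and $O(N)$ messages, in which all
estimates remain inputs, such that the following hold.
\begin{itemize}
\item If some processor becomes ready, then from that time on all alive
processors have the same estimate.
\item If some processor decides, then it decides this estimate, and all alive
processors are ready.
\item If some processor halts, then all alive processors have decided.
\item If $f<M$, then all nonfaulty processors halt within $O(f+1)$ rounds.
\end{itemize}
\end{lemma}

\pf Split the processors into $\sqrt N$ blocks of size $\sqrt N$. The first $M$
members of each block are its \emph{officers}, and the officers of the first
block are the \emph{coordinators}. There are four \emph{notices}: (1) set your
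estimate to $v$; (2) become ready; (3) decide your estimate; (4) halt, unless
you are an officer.

There are $M$ phases of constant length, followed by two more rounds. In phase
$i$, coordinator $i$ first sends its estimate $v$ to all the coordinators, who
adopt it. Then, for $s=1,2,3,4$ in turn, it gives an order to the $i$-th
officer of every block from which it has not heard ``$s$ finished''. In three
successive rounds that officer sends ``$s$ started'' to all the coordinators,
notice $s$ to its block, and ``$s$ finished'' to all the coordinators.

The coordinator abandons its phase, instead of giving the orders for $s$, in
two cases. One is that $s>1$ and it lacks ``$s-1$ finished'' from some block.
The other is that at least $M$ blocks have told it ``$s$ started'' but not
``$s$ finished''.

A coordinator that has heard ``$4$ finished'' from all blocks, or has received
``dismiss'', sends ``dismiss'' to all the coordinators. In the next round it
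sends ``dismiss'' to all the officers, and halts. The other officers halt on
receiving it.

The first coordinator to finish sending its estimate fixes the estimates of
all the coordinators. So every notice (1) carries the same value. Notice $s+1$
is sent only after notice $s$ has reached everyone alive. This gives the first
three properties.

A delivery of a notice to a block can begin only after all alive coordinators
have heard ``started''. So, for each phase and each $s$, fewer than $M$ orders
repeat a delivery that was begun earlier. There are therefore at most
$4\sqrt N+4M^2$ deliveries, of $\sqrt N$ messages each. The other messages
number $O(M^2\sqrt N)=O(N)$.

If $f<M$, there is an $i\leq f+1$ such that the $i$-th officers of all blocks
are nonfaulty. If some officer halts before the end of phase $i$, then
coordinator $i$ has been sent ``dismiss''. If not, every block with an
unfinished delivery contains a crash, so coordinator $i$ does not abandon its
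phase, and it hears ``$4$ finished'' from all blocks. In both cases notice (4)
has reached everyone, and the officers halt within two rounds after phase $i$.
\qed

\subsection{Many crashes}

The second part consists of three processes that run concurrently. Its rounds
are counted from its beginning, and $C$ is the constant of
Proposition~\ref{p:check}.

\medskip\noindent
\emph{The ladder.} For $1\leq k\leq\ell$, level $k$ consists of the processors
$1,\ldots,4^k$. Each has a register for this level, initially empty. The
\emph{sources} of a processor $y$ of level $k+1$ are the $d$ neighbors in
$G_{4^k}$ of the element of $[4^k]$ congruent to $y$ modulo $4^k$. Whenever a
processor writes its register of level $k<\ell$, it announces the value in
the next round to the $4d$ processors of which it is a source. Registers are
written by two rules.
\begin{itemize}
\item An empty register of level $k>1$ is set to $v$ once more than $3d/4$
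sources have announced $v$. For $k<\ell$ this rule applies only up to round
$C4^k$.
\item For $k<\ell$, level $k$ runs a checkpoint on its registers and estimates
in rounds $C4^k+1,\ldots,2C4^k$. If more than $4^k/2$ of the listed registers
hold one value, the survivors write that value. Otherwise they write the first
listed estimate.
\end{itemize}
The registers of level $\ell$ are called \emph{votes}. A ready processor votes
for its estimate at the outset. No processor votes twice.

\medskip\noindent
\emph{Waking.} A processor sends its vote to its neighbors in $G_N$. It
\emph{wakes} when more than $3d/4$ neighbors have sent it the same vote, or
more than $2\gamma d$ neighbors have told it that they are awake. On waking it
tells its neighbors, once.

\medskip\noindent
\emph{Delivery.} Time is divided into slots $0,1,2,\ldots$ of $M$ rounds, each
containing one run of a tree. A processor participates in the first two slots
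that begin after it wakes, and supplies its vote if it has one. It hosts seats
in every slot until it halts.

The root begins with a gossip stage. An answered root seat withdraws unless it
knows more than $N/2$ votes for one value $v$. Two work stages follow, with
the tasks ``tell $x$ to set its estimate to $v$'' and ``tell $x$ to decide
$v$''. A run takes $O(N^{1/10})$ rounds, so it fits in a slot. A processor that
decides in slot $s$ halts at the end of slot $s+1$. One that decided in the
first part and has not halted does so at the end of slot $1$.

\medskip
The second part lasts $C'N$ rounds, for a sufficiently large constant $C'$. In
the third part, the processors that are still undecided run a checkpoint on
the list $[N]$, decide the first estimate in it, and halt. Any others halt
at once.

\medskip
\pfof{Theorem \ref{t:main}} Every value in the protocol is copied from an
estimate, so every decision is an input. If some processor decides in the
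first part, then only one estimate exists from then on. In the second part,
at most one value $v$ can have more than $N/2$ votes. By Lemma~\ref{l:work},
nobody is told to decide $v$ until every alive processor that has not halted
has estimate $v$. The third part then also decides $v$. This proves agreement.

The ladder sends $O(\sum_k4^k)=O(N)$ messages, and waking sends $O(N)$. Each
processor participates in at most two slots, so by Proposition~\ref{p:run}(a)
all the runs together send $O(N)$ messages. The first and third parts also
send $O(N)$.

It remains to bound the time. If $f<M$ we use Lemma~\ref{l:few}. If
$f>\gamma N/4$, the whole protocol takes $O(N)=O(f)$ rounds. Assume from now on
that $M\leq f\leq\gamma N/4$.

\begin{clm}\label{c:ladder}
Provided nobody has halted, within $O(f)$ rounds of the second part at least
$0.9N$ nonfaulty processors vote for the same value.
\end{clm}

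\pf Let $k$ be least with $f\leq\gamma4^k$, and put $m=4^k$. Then $k<\ell$ and
$m=O(f)$. Let $v$ be the value written after the checkpoint of level $k$. For
$v'\neq v$, let $A_{v'}$ be the set of processors of level $k$ that wrote $v'$
by the first rule. We have $|A_{v'}|\leq(1/2+\gamma)m$, since otherwise the
checkpoint would have produced $v'$.

The sets $A_{v'}$ are disjoint, so at most $\kappa m$ vertices of $G_m$ are
exceptional for any of them. At most $\kappa m$ more are exceptional for the
set of nonfaulty processors of level $k$, all of which announce $v$ in round
$2Cm+1$. A nonfaulty processor of level $k+1$ whose residue is not among these
vertices can write only $v$ by the first rule, and does so by that round.
These processors form at least a $0.9$ fraction of level $k+1$.

Suppose that a set $X$, forming at least a $0.9$ fraction of level
$k+j<\ell$, is nonfaulty and has written $v$ by the first rule by round
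$2Cm+j$. Its members announce $v$ by the next round, and announce nothing else
by then. Every processor of the next level whose residue is not exceptional
for $X$ has more than $0.8d$ sources in $X$. If it is nonfaulty, it writes $v$
by round $2Cm+j+1$. The first rule still applies, since
$2Cm+j+1\leq C4^{k+j+1}$. Again this is at least a $0.9$ fraction of the level.

By induction $v$ reaches level $\ell$ in $O(f+\ell)=O(f)$ rounds. Votes cast at
the outset do not interfere, because if there are any then only one value
exists. \qed

\begin{clm}\label{c:wake}
If more than $\gamma N$ processors have woken, then some value has more than
$0.7N$ votes.
\end{clm}

\pf Suppose that no value has that many votes so far. The sets of voters for
different values are disjoint, so by Lemma~\ref{l:exp} at most $\kappa N$
processors have woken because of votes. Suppose the set $X$ of processors that
woke before some round has size at most $\gamma N$. Any processor woken by
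awake neighbors up to and including that round is exceptional for $X$. So at
most $\kappa N+\kappa\gamma N\leq\gamma N$ have woken by its end. The claim
follows by induction on the rounds. \qed

Call a slot \emph{good} if nobody halts before its end, at least $0.99N$
nonfaulty processors participate in it, and some value has more than $0.7N$
votes at its start. In a good slot, Lemma~\ref{l:gossip} shows that every root
seat answered in the gossip stage knows more than $0.6N$ equal votes, so
nobody withdraws. By Proposition~\ref{p:run}(b) and Lemma~\ref{l:work}, every
nonfaulty processor has decided by the end of the slot. All of them halt by
the end of the next one. We now consider three cases.

If somebody halted in the first part, then everybody has decided, and halts
by the end of slot $1$.

If nobody halted but somebody decided in the first part, then all alive
processors are ready and cast the same vote at the outset. All but $\kappa N$
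of the nonfaulty ones wake during slot $0$, so slot $1$ is good.

Finally, suppose nobody decided in the first part. Let $s$ be the first slot
at whose start at least $4\gamma N$ processors have woken. In earlier slots
there are too few participants for any root seat to be answered in the gossip
stage, by Lemma~\ref{l:gossip}. So nobody decides before slot $s$, and nobody
halts before the end of slot $s+1$. By Claim~\ref{c:ladder} and
Lemma~\ref{l:exp}, slot $s$ exists and starts within $O(f+M)$ rounds.

At its start at least $3\gamma N$ nonfaulty processors are awake. One round
later all but $\kappa N$ of the nonfaulty ones are awake, by
Lemma~\ref{l:exp}. Fewer than $4\gamma N$ processors were awake at the start of
slot $s-1$, and only these can have used up their two slots before slot $s+1$.
So at least $(1-6\gamma)N$ nonfaulty processors participate in slot $s+1$. By
Claim~\ref{c:wake}, this slot is good.

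In each case all nonfaulty processors halt within $O(f+M)=O(f)$ rounds. For
$C'$ large enough this happens before the second part is cut off. \qed

\section{Discussion and Open Problems}

Our results determine the number of messages up to a constant factor, but not
the number of bits. Calls and answers carry sets of finished tasks, and the
proof of Lemma~\ref{l:work} depends on this.

\begin{quest}
Can binary consensus be solved in $O(f+1)$ rounds with $O(n)$ bits?
\end{quest}

The graphs in Lemma~\ref{l:exp} are explicit. The hosts in
Lemma~\ref{l:hosts} and the orders in Lemma~\ref{l:work} are not, although a
random choice works with positive probability and can be checked by exhaustive
search.

\begin{quest}
Can these tables be constructed deterministically in polynomial time?
\end{quest}

Finally, deciding in $f+1$ rounds is expensive~\cite{DL}, whereas $O(f+1)$
rounds are compatible with a linear number of messages. It would be
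interesting to locate the transition.

\begin{quest}
How many messages are needed to stop within $f+O(1)$ rounds?
\end{quest}

\end{document}
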